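\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}

\newcommand{\imp}{\Rightarrow}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\monus}{\mathbin{\dot{-}}}
\newcommand{\tr}[1]{\langle #1\rangle}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\PAm}{\mathrm{PA}(\monus)}
\newcommand{\Names}{\mathcal N}

\title{Kreisel's Conjecture without the Leibniz Schema}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kreisel's conjecture says that arithmetic proves $\forall x.\,A(x)$ whenever it
proves all numerical instances of $A$ in a bounded number of steps. Its truth
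depends on how arithmetic is presented. We study the textbook presentation, with
successor induction and finitely many identity axioms. We show that the
conjecture is false for this presentation as soon as the language contains
subtraction. We also show that it becomes true, in every finite language, if the
base case $B(0)$ of induction is written $\forall x.\,x=0\imp B(x)$. For the
language $0,S,+,\times$ and the ordinary base case, we prove the conjecture for
all proofs in which no occurrence of an induction variable is both deeply nested
in sums and products and directly below many successors. The unrestricted
conjecture for that language is not settled here. Both the counterexample and the
positive results treat a family of short proofs as one first-order proof modulo
equations between terms.
\end{abstract}

\section{Introduction}

When the length of a proof is its number of steps, a single step can handle a
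term of any size. A short proof may therefore contain a long computation. Kreisel
conjectured that, in arithmetic, this cannot be used to prove the instances of a
statement uniformly unless the statement itself is provable
\cite{Friedman}. For a system $T$, the conjecture reads:
\begin{quote}
If there is a $k$ such that $T$ proves $A(\num n)$ in at most $k$ steps for
every $n\in\mathbb N$, then $T$ proves $\forall x.\,A(x)$.
\end{quote}
Here $\num n$ is the numeral $S^n0$.

Parikh \cite{Parikh} proved the conjecture when addition and multiplication are
predicates, and Miyatake \cite{Miyatake} when only multiplication is a
predicate. It holds for finitely axiomatized theories \cite{KP}, and for the
least number principle restricted to existential formulas \cite{BP}. The results
closest to ours are due to Hrube\v s.

\begin{theorem}[{Hrube\v s \cite{H07,H09}}]\label{th:hrubes}\
\begin{enumerate}[(1)]
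\item The conjecture is false for arithmetic with a symbol for subtraction,
presented by successor induction and the schema of identity.
\item The conjecture is true, whatever the language, for arithmetic presented by
the least number principle and finitely many identity axioms.
\end{enumerate}
\end{theorem}

These two presentations differ in two respects. The presentation in Kleene's
book \cite{Kleene} lies between them: it has successor induction, but no schema
that replaces equals by equals in one step. This paper investigates that
presentation.

Our method has a parallel in Burel's study of proof lengths in deduction modulo
\cite{Burel,DHK}. He represents the formulas substituted in a schema by
first-order objects, and lets a congruence do the work that depends on their
size. Each instance of the schema then has a proof of fixed length. We work
with the long \emph{terms} of a proof. They are represented by finitely many
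function symbols, and their syntactic relations become a congruence. The useful
point is that this can be read in both directions. One proof modulo the
congruence yields a family of ordinary proofs of the same length. Conversely, a
family of ordinary proofs of bounded length can be refuted by one model of the
congruence.

Our first result is that the identity schema is not needed in
Theorem~\ref{th:hrubes}(1). With subtraction, the textbook presentation proves
the whole multiplication table in a bounded number of steps, and the conjecture
fails (Theorem~\ref{th:false}). Our second result locates the cause of this
failure. If the base case of induction is written with an equality, the
conjecture holds in every finite language (Theorem~\ref{th:eq}). This extends
Theorem~\ref{th:hrubes}(2) to a form of successor induction. It also gives an
unbounded speed-up between two systems that differ only in the wording of the
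base case (Corollary~\ref{cor:speed}).

Our third result concerns Peano arithmetic itself, with function symbols
$0,S,+,\times$ and the ordinary induction schema. We prove the conjecture for
proofs whose inductions are \emph{tame} (Theorem~\ref{th:tame}). Tameness
restricts only the occurrences of the induction variable in the induction
formula. It places no bound on the number of multiplications or on the depth of
terms, and it allows Yukami's uniform proofs of the addition table
\cite{Yukami}. We have not been able to remove this hypothesis. The original
conjecture therefore remains open, and our theorem shows what a counterexample
would have to contain.

The next section defines the systems and relates proofs modulo equations to
ordinary proofs. Section~\ref{sec:sub} gives the short proofs that use
subtraction. Section~\ref{sec:model} builds a model from three proofs of the same
shape. Section~\ref{sec:app} applies these constructions to the conjecture.

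\section{Proofs modulo term equations}

\subsection{Schematic systems for arithmetic}

Let $L$ be a finite first-order language containing $0,S,+,\times,=$. We use the
Hilbert calculus of \cite[Section~3.2]{Burel}, without its Leibniz schema. It
consists of finitely many propositional schemata, modus ponens, the axioms
\[
(\forall x.\,B)\imp B[s/x],\qquad B[s/x]\imp\exists x.\,B,
\]
and the two quantifier rules with the usual eigenvariable conditions. The length
of a proof is its number of lines. We assume that each line is annotated with its
rule, its premises, and its substituted term or eigenvariable, if any.

Let $\Gamma$ be a finite set of sentences of $L$. It must contain Robinson's
axioms and the \emph{identity axioms}, which say that $=$ is an equivalence
relation compatible with each symbol of $L$. We consider two schemata, in which
$B$ may have parameters:
\begin{gather}
B[0/x]\imp(\forall x.\,B\imp B[Sx/x])\imp\forall x.\,B,\tag{Ind}\\
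(\forall x.\,x=0\imp B)\imp(\forall x.\,B\imp B[Sx/x])\imp\forall x.\,B.
\tag{Ind$^=$}
\end{gather}
We write $T(\Gamma)$ for $\Gamma$ with (Ind), and $T^=(\Gamma)$ for $\Gamma$ with
(Ind$^=$). Each instance of the Leibniz schema follows from the identity axioms,
by a proof whose length depends on the instance. Hence the two systems have the
same theorems, and we may assume that their models interpret $=$ as identity.

The system $\PA$ is $T(\Gamma)$ for the smallest $L$ and $\Gamma$. The system
$\PAm$ adds the symbol $\monus$ of cut-off subtraction, its identity axiom and its
defining axiom. We write $\PAm^=$ for its variant with (Ind$^=$).

\begin{definition}
An instance of (Ind) is \emph{$k$-tame} if every free occurrence of $x$ in $B$
satisfies at least one of the following conditions:
\begin{enumerate}[(1)]
\item it lies below at most $k$ binary function symbols;
\item at most $k$ consecutive symbols $S$ stand immediately above it.
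\end{enumerate}
A proof is $k$-tame if all its instances of (Ind) are.
\end{definition}

For instance, induction on $x$ in $S^nx=\num n+x$ is $1$-tame for every $n$.
Induction on any formula in which $S$ is not applied directly to $x$ is
$0$-tame. On the other hand, the term $x+(Sx+(SSx+\cdots+S^nx))$ violates
$k$-tameness when $n>k$.

\subsection{From proofs modulo to ordinary proofs}

Add finitely many function symbols to $L$, and let $E$ be a finite set of
equations between terms of the extended language. These equations generate a
congruence $\equiv$ on terms and formulas. A \emph{proof modulo $E$} is a proof
in the extended language in which axioms, premises and conclusions are matched up
to $\equiv$. The induction schema applies to extended formulas, but \emph{no
identity axioms are assumed for the new symbols}.

A \emph{solution} of $E$ is a map $\theta$ that replaces each new symbol
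$F(x_1,\dots,x_l)$ by a term of $L$ with variables among $x_1,\dots,x_l$, in such
a way that the two sides of every equation become the same term.

\begin{proposition}\label{prop:inst}
If $B$ has a proof of length $k$ modulo $E$, then $\theta B$ has an ordinary
proof of length $k$ for every solution $\theta$ of $E$.
\end{proposition}
\begin{proof}
Apply $\theta$ to every line. It commutes with substitution and introduces no
variable, so it preserves axioms, rules and side conditions. Congruent formulas
have the same image.
\end{proof}

\subsection{Normalizing short proofs}

For the converse direction we use a form of Parikh's lemma \cite{Parikh}. We
recall its proof, since we need it to preserve tameness.

\begin{lemma}\label{lem:norm}
Fix one of our systems, a formula $A(x)$ and a number $k$. There are a number
$b$ and a finite set $X$ of variables such that every proof of any $A(\num n)$ of
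length at most $k$ can be replaced by one of the same length, with at most $b$
connectives and quantifiers and with all its variables in $X$. The replacement
preserves $k$-tameness.
\end{lemma}
\begin{proof}
The \emph{form} of a formula is obtained by replacing its atoms by a constant
$\bullet$ and erasing the variables of its quantifiers. Substituting a term does
not change the form.

Fix the rules and premises used in the proof; there are finitely many
possibilities. Introduce an unknown for the form of each line and for the form of
each schematic letter in each step. The rules, the axioms of $\Gamma$ and the
form of $A$ impose a first-order unification problem on these unknowns. The
actual forms are an instance of its most general unifier. In each line, replace
by $0=0$ every subformula that stands at the position of a variable of this
unifier.

The occurrences of a schematic letter in one step are cut at the same positions.
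They therefore remain equal, or remain the required substitution instances of one
another. Occurrences of variables can only disappear, so side conditions and
tameness are preserved. The axioms of $\Gamma$ and the conclusion are unchanged.
The number of connectives and quantifiers is now bounded.

In particular, only boundedly many variables are quantified or used as
eigenvariables. Rename them injectively into a fixed finite set, leaving the
bound variables of $\Gamma$ and $A$ fixed. Replace all other variables by $0$.
\end{proof}

\section{Short proofs with subtraction}\label{sec:sub}

In this section we work in $\PAm$, and $|x-y|$ abbreviates
$(x\monus y)+(y\monus x)$. We describe proofs modulo equations informally. They
use pure logic, induction, the congruence, and instances of finitely many fixed
theorems of $\PAm$. We never replace equals by equals below a new symbol unless
we have first proved that this is allowed.

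\subsection{A descent principle}

Let $N,M,P$ be unary symbols, let $F$ be a ternary symbol, and let $\ell(x,y)$ be
a term that may contain the constant $M0$. Consider the equation
\begin{equation}\label{eq:shift}
F\bigl(x,\,y,\,\ell(Nx,Py)+z\bigr)\ \equiv\ \ell(x,y)+F(Sx,\,My,\,z).
\end{equation}
It has a solution for all $m,n\in\mathbb N$. Indeed, put
\[
\theta(Nx)=S^nx,\qquad \theta(My)=S^my,\qquad \theta(Py)=S^{mn}y,
\]
write $\ell_i$ for $(\theta\ell)(S^ix,S^{mi}y)$, and put
\[
\theta F(x,y,z)=\ell_0+(\ell_1+\cdots+(\ell_{n-1}+z)\cdots).
\]
Both sides of \eqref{eq:shift} become $\ell_0+(\ell_1+\cdots+(\ell_n+z)\cdots)$.
Equations of this kind are those by which Goldfarb encodes multiplication in
second-order unification \cite{Goldfarb}. Related telescoping terms are used with
the identity schema in \cite{Yukami,H07}. We use them to produce an infinite
descent.

\begin{lemma}\label{lem:descent}
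Work modulo a set of equations containing \eqref{eq:shift}. Suppose that a
formula $Y(x,y)$ provably implies
\[
Y(Sx,My),\qquad \ell(Nx,Py)=0,\qquad \ell(x,y)\ne0.
\]
Then $\forall x\,y.\,\neg Y(x,y)$ is provable.
\end{lemma}
\begin{proof}
First we prove, by (Ind) on $u$,
\begin{equation}\label{eq:zero}
u=0\imp F(x,y,u)=F(x,y,0).
\end{equation}
The base case follows from reflexivity, and the step from $Su\neq0$.

Now assume $Y(x,y)$. Then $\ell(Nx,Py)+0=0$, so \eqref{eq:zero} and
\eqref{eq:shift} give
\[
F(x,y,0)=F\bigl(x,y,\ell(Nx,Py)+0\bigr)\equiv\ell(x,y)+F(Sx,My,0).
\]
Thus $F(Sx,My,0)<F(x,y,0)$. Since $Y(Sx,My)$ also holds, induction on $w$ proves
\[
\forall x\,y.\ Y(x,y)\imp w\le F(x,y,0).
\]
Taking $w$ to be $S(F(x,y,0))$ refutes $Y(x,y)$.
\end{proof}

\subsection{Addition and multiplication}

\begin{proposition}\label{prop:tables}
There is a $k$ such that, for all $m,n\in\mathbb N$, the formulas
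\[
\forall x.\,S^nx=\num n+x,\qquad \num n+\num m=\num{n+m},\qquad
\num m\times\num n=\num{mn}
\]
have $k$-tame proofs of length at most $k$ in $\PAm$.
\end{proposition}
\begin{proof}
\emph{Addition.} The first formula has a direct proof by induction, due to Yukami
\cite{Yukami}. The base case is $\num n=\num n+0$. The step uses the fact that
$S^nSx$ and $SS^nx$ are the same term. This induction is $1$-tame. The second
formula follows by instantiating $x$ with $\num m$.

\emph{Multiplication.} For $m=0$ we instantiate a fixed theorem. Otherwise, write
$a,b,e$ for $M0,N0,P0$, and let $H$ be the conjunction of $a\neq0$ and
\[
\forall x.\,Mx=a+x,\qquad \forall x.\,Nx=b+x,\qquad \forall x.\,Px=e+x.
\]
We prove $H\imp a\times b=e$ modulo \eqref{eq:shift}, with
$\ell(x,y)=|a\times x-y|$. Let $Y(x,y)$ be
\[
H\ \wedge\ a\times b\neq e\ \wedge\ a\times(b+x)=e+y.
\]
Assume $Y(x,y)$. Then
\[
a\times(b+Sx)=e+y+a=e+My,
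\]
so $Y(Sx,My)$ holds. Next, $a\times Nx=Py$, so $\ell(Nx,Py)=0$. Finally, if
$\ell(x,y)=0$, then $a\times x=y$, and cancellation gives $a\times b=e$. This is
excluded by $Y$, so $\ell(x,y)\neq0$.

By Lemma~\ref{lem:descent}, $Y$ never holds. But $a\neq0$ implies
$a\times(b+e)\ge e$. Hence its last conjunct holds for $x=e$ and some $y$. This
proves $H\imp a\times b=e$.

Apply Proposition~\ref{prop:inst} to the solution described after
\eqref{eq:shift}. We obtain proofs of bounded length of
$\theta H\imp\num m\times\num n=\num{mn}$. The hypothesis $\theta H$ has proofs
of bounded length by the first part.

It remains to check tameness. The variable $u$ of \eqref{eq:zero} occurs in
$\theta F$ only in the place of $z$, with no successor directly above it. The
variable $w$ occurs below no new symbol. All remaining inductions belong to the
fixed proofs of the theorems that we instantiated.
\end{proof}

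\section{Three proofs as one model}\label{sec:model}

Fix one of our systems and a formula $A(x)$ with no other free variable. Suppose
that each $A(\num n)$ has a proof $\pi_n$ of length at most $k$, normalized as in
Lemma~\ref{lem:norm}. Fix also a model $\mathcal M$ of the system and a
nonstandard element $c$ of $\mathcal M$. Our goal is to show that
$\mathcal M\models A(c)$. ``Definable'' will mean definable in $\mathcal M$ with
parameters.

\subsection{Interpreting triples of proofs}

The \emph{principal terms} of a proof are the arguments of its atomic formulas
and the terms substituted in its quantifier axioms. Its \emph{frame} is the
annotated proof in which each principal term is replaced by the set of its
variables. The proofs $\pi_n$ have finitely many frames. We select three of them
by the following lemma.

\begin{lemma}\label{lem:three}
Assign to every $n\in\mathbb N$ one of finitely many colours and a vector
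$\vec u(n)$ of natural numbers, whose dimension depends only on the colour. There
are $n_0,n_1,n_2>k$ of the same colour and $t\in\mathcal M$ such that
\[
n_1<n_2,\qquad \vec u(n_1)\le\vec u(n_2)\text{ coordinatewise},\qquad
c=n_0+t(n_2-n_1).
\]
\end{lemma}
\begin{proof}
For standard $d>0$, the residue of $c$ modulo $d$ is standard. Some colour class
$I$ contains, for every $d$, infinitely many $n\equiv c\pmod d$. Otherwise, take
a bad modulus for each colour. The residue class of $c$ modulo their product
would then contain only finitely many natural numbers.

Dickson's lemma gives $k<n_1<n_2$ in $I$ with $\vec u(n_1)\le\vec u(n_2)$. Choose
$n_0>k$ in $I$ congruent to $c$ modulo $n_2-n_1$. Since $c>n_0$, the required $t$
exists.
\end{proof}

The colour of $n$ will always include the frame of $\pi_n$. Corresponding
principal terms of $\pi_{n_0},\pi_{n_1},\pi_{n_2}$ then form triples
$s=(s_0,s_1,s_2)$. Each triple plays the role of one new function symbol.

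Let $D$ be a definable algebra for the function symbols of $L$. An assignment
$\alpha$ of elements of $D^3$ to variables has three components $\alpha_i$, and
we put
\[
s(\alpha)=\bigl(s_0^D(\alpha_0),\,s_1^D(\alpha_1),\,s_2^D(\alpha_2)\bigr).
\]
Every syntactic identity common to the three proofs holds under this evaluation.
In this sense $D^3$ is a model of their term equations.

\begin{definition}\label{def:interp}
An \emph{interpretation} of the three proofs consists of such an algebra $D$, a
definable set $\Names\subseteq D^3$ of \emph{names}, and a definable map
$r:\Names\to\mathcal M$, subject to the following conditions.
\begin{enumerate}[(a)]
\item $\Names$ is a subalgebra of $D^3$, and $r$ is a surjective homomorphism.
\item If $s$ is a triple of corresponding principal terms and $\alpha$ assigns
names to the variables, then $s(\alpha)$ is a name.
\item Every name $e$ with $r(e)>0$ is $Se'$ for some name $e'$.
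\item The triple $\nu=(\num{n_0},\num{n_1},\num{n_2})$ is a name, and $r(\nu)=c$.
\end{enumerate}
It \emph{respects zero} if the following also holds. Let $s$ be a triple of
corresponding principal terms in the formula $B$ of an instance of (Ind), and
suppose that its occurrences of the induction variable $x$ are free in $B$. Then
\[
r\bigl(s(\alpha[x\mapsto e])\bigr)=r\bigl(s(\alpha[x\mapsto 0])\bigr)
\]
for every assignment $\alpha$ of names and every name $e$ with $r(e)=0$.
\end{definition}

\begin{lemma}\label{lem:sound}
Suppose that the three proofs have an interpretation. If they use
\textup{(Ind)}, suppose also that it respects zero. Then
$\mathcal M\models A(c)$.
\end{lemma}
\begin{proof}
Define truth for triples of corresponding formulas as follows. Quantifiers range
over names. An atom $R(s,s',\dots)$ is true under $\alpha$ if
$\mathcal M\models R(r(s(\alpha)),r(s'(\alpha)),\dots)$. This applies also to
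$=$. For each triple of formulas, truth is definable.

The substitution lemma holds because terms are evaluated componentwise and
corresponding terms have the same variables. By (b), every substituted triple
denotes a name. Consequently, the logical axioms are true and the rules preserve
truth under all assignments.

By (a) and induction on formulas, three copies of one formula of $L$ are true
under $\alpha$ exactly when that formula holds in $\mathcal M$ under
$r\circ\alpha$. In particular the axioms of $\Gamma$ are true.

Consider an induction axiom, and an assignment under which its two hypotheses are
true. If its conclusion is false, the least number principle of $\mathcal M$
gives a counterexample $e$ for which $r(e)$ is minimal. If $r(e)>0$, then $e=Se'$
by (c), and $r(e')=r(e)-1$. The induction step gives a contradiction. So
$r(e)=0$. For (Ind$^=$), this contradicts the base case directly. For (Ind), the
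atoms of $B$ do not distinguish $e$ from $0$, whatever names are assigned to the
other variables. Hence $B$ does not distinguish them either, and the base case is
again contradicted.

Thus all lines are true. The last line says that $A$ is true of $\nu$. By (d),
$\mathcal M\models A(c)$.
\end{proof}

\subsection{The equational base case}

Every term can be written uniquely as $S^u(q)$, where $q$ does not begin with
$S$. We call $u$ its \emph{height} and $q$ its \emph{core}. The \emph{head} of
the core is its first symbol, which may be a variable.

\begin{proposition}\label{prop:eq}
If the $\pi_n$ are proofs in $T^=(\Gamma)$, then $\mathcal M\models A(c)$.
\end{proposition}
\begin{proof}
Colour $n$ by the frame of $\pi_n$ and the heads of the cores of its principal
terms. Let $\vec u(n)$ list their heights. Take $n_0,n_1,n_2,t$ from
Lemma~\ref{lem:three}.

Let $D$ consist of the expressions, coded in $\mathcal M$, generated by:
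\begin{itemize}
\item $g(x^1,\dots,x^l)$, for each function symbol $g\neq S$, including $0$;
\item $p(x)$, a formal predecessor;
\item $S(x)$, when $x$ is not of the form $p(y)$.
\end{itemize}
The operations of $D$ are the formal ones, except that $S^D(p(y))=y$.

Remove the leading symbols $S$ and $p$ from an expression $x$. Call the remainder
$\beta(x)$, and let $h(x)$ be the number of removed symbols $S$ minus the number
of removed symbols $p$. Then
\begin{equation}\label{eq:height}
h(S^Dx)=h(x)+1,\qquad \beta(S^Dx)=\beta(x).
\end{equation}
For $x\in D^3$, define an integer of $\mathcal M$ by recursion on $x_0$:
\begin{equation}\label{eq:r}
r(x)=h(x_0)+t\bigl(h(x_2)-h(x_1)\bigr)+V(x).
\end{equation}
Here $V(x)=g^{\mathcal M}(v(y^1),\dots,v(y^l))$ if
$\beta(x_i)=g(y^1_i,\dots,y^l_i)$ for all three $i$, with the same $g$, and
$V(x)=0$ otherwise. The auxiliary function is $v(y)=\max(r(y),0)$. A triple is a
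name if $r(x)\ge0$.

Condition (a) follows from \eqref{eq:height} and the definition of $V$.
Surjectivity follows from $r(\num a,\num a,\num a)=a$ for $a\in\mathcal M$.

For (b), the three cores of $s$ are either the same variable or terms with the
same head $g\neq S$. In both cases they evaluate to a name. Adding their heights
$u_0,u_1,u_2$ increases $r$ by $u_0+t(u_2-u_1)$, which is nonnegative.

For (c), take $e'=(p(e_0),p(e_1),p(e_2))$. Condition (d) is the equation
$c=n_0+t(n_2-n_1)$. Lemma~\ref{lem:sound} now applies.
\end{proof}

\begin{note}
The least number principle
$(\exists x.\,B)\imp\exists x.\,(B\wedge\forall y.\,y<x\imp\neg B[y/x])$ is true
in every interpretation: choose a witness with minimal $r$. It can therefore be
added as a schema in Proposition~\ref{prop:eq} and in
Proposition~\ref{prop:tame} below.
\end{note}

\subsection{The ordinary base case}

The preceding interpretation need not respect zero. Expressions such as $0+0$ and
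$p(S(0+0))$ have value zero, but a long term can distinguish them from $0$. We
now make sums and products forget how their small arguments were built. From here
on, the function symbols of $L$ are exactly $0,S,+,\times$.

Put $\tr a=\min(a,k+1)$ and $Q=\{0,\dots,k+1\}$. Give $Q$ the truncated
arithmetic operations. The map $a\mapsto\tr a$ is a homomorphism from
$\mathcal M$ onto $Q$.

We define a new set $D$ of expressions together with a map $\tau:D\to Q$:
\begin{itemize}
\item $0$ is an expression, with $\tau=0$;
\item $S(x)$ is an expression if $x$ is not of the form $p_a(y)$, with
$\tau=\tr{\tau(x)+1}$;
\item $p_a(y)$ is an expression if $a\in Q$ and $\tr{a+1}=\tau(y)$, with
$\tau=a$;
\item $f(x,y)$ is an expression if $f\in\{+,\times\}$ and
$f(\tau(x),\tau(y))>k$, with $\tau=k+1$.
\end{itemize}
Let $x^\circ$ be the numeral $\num{\tau(x)}$ if $\tau(x)\le k$, and let
$x^\circ=x$ otherwise. The successor operation is formal, except that
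$S^D(p_a(y))=y$. The binary operations are
\begin{equation}\label{eq:forget}
f^D(x,y)=
\begin{cases}
\num a&\text{if }a=f(\tau(x),\tau(y))\le k,\\
f(x^\circ,y^\circ)&\text{otherwise.}
\end{cases}
\end{equation}
By inspection, $\tau$ is a homomorphism from $D$ to $Q$.

Define $h$ and $\beta$ as before, counting every $p_a$ as $-1$. Equation
\eqref{eq:height} still holds. Given $t\in\mathcal M$, define $r$ by
\eqref{eq:r}, but now with
\[
v(y)=
\begin{cases}
\tau(y_0)&\text{if }\tau(y_0)\le k,\\
\max(r(y),k+1)&\text{otherwise.}
\end{cases}
\]
Thus $\tr{v(y)}=\tau(y_0)$ for every triple $y$. A triple $x$ is a \emph{name} if
\[
r(x)\ge0\quad\text{and}\quad\tau(x_0)=\tau(x_1)=\tau(x_2)=\tr{r(x)}.
\]
The functions $v$ and $r$ agree on names.

\begin{lemma}\label{lem:names}\
\begin{enumerate}[(1)]
\item For $a\in\mathcal M$, the triple $(\num a,\num a,\num a)$ is a name of
value $a$.
\item Let $u_0,u_1,u_2$ be either all equal, or all greater than $k$ with
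$u_1\le u_2$. If $x$ is a name, applying $S^D$ exactly $u_i$ times to each $x_i$
gives a name of value $r(x)+u_0+t(u_2-u_1)$.
\item Let $y,z$ be triples such that $\tau(f^D(y_i,z_i))$ does not depend on $i$.
Then $f^D(y,z)$ is a name. If $y,z$ are names, its value is $f(r(y),r(z))$.
\item Every name of positive value is the successor of a name.
\end{enumerate}
\end{lemma}
\begin{proof}
Item (1) is immediate. In (2), the value is given by \eqref{eq:height} and
\eqref{eq:r}. If the $u_i$ are equal, the condition on $\tau$ holds because
$\tau$ and truncation are homomorphisms. In the other case, the value exceeds $k$
and all three components have $\tau=k+1$.

For (3), let $a$ be the common value of $\tau$. If $a\le k$, the result is
$(\num a,\num a,\num a)$. When $y,z$ are names, $\tr{f(r(y),r(z))}=a$, so
$f(r(y),r(z))=a$. If $a=k+1$, the result has value $f(v(y^\circ),v(z^\circ))$.
The truncation of this number is $\tr{f(\tau(y_0),\tau(z_0))}=k+1$, so the result
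is a name. For a name $y$ we have $v(y^\circ)=r(y)$, and likewise for $z$. This
gives the stated value.

For (4), let $r(x)>0$ and put $a=\tr{r(x)-1}$. Then $\tr{a+1}=\tau(x_i)$ for all
$i$, so $x'=(p_a(x_0),p_a(x_1),p_a(x_2))$ is defined. It satisfies $Sx'=x$ and
$r(x')=r(x)-1$, and it is a name.
\end{proof}

\begin{proposition}\label{prop:tame}
If the function symbols are $0,S,+,\times$ and the $\pi_n$ are $k$-tame proofs in
$T(\Gamma)$, then $\mathcal M\models A(c)$.
\end{proposition}
\begin{proof}
Let $X$ be the finite set of variables from Lemma~\ref{lem:norm}. The
\emph{$d$-sketch} of a term $S^u(q)$ with core $q$ consists of:
\begin{itemize}
\item the truncated height $\tr u$ and the head of $q$;
\item the function $Q^X\to Q$ defined by $q$;
\item the $(d-1)$-sketches of the two arguments of $q$, if $d>0$ and $q$ is a sum
or a product.
\end{itemize}
There are finitely many $k$-sketches. Colour $n$ by the frame of $\pi_n$ and the
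$k$-sketches of its principal terms. Let $\vec u(n)$ list the untruncated heights
met in forming these sketches. Apply Lemma~\ref{lem:three}, and use its $t$ in the
definition of $r$.

Call a triple of terms \emph{$d$-parallel} if its members have the same
$d$-sketch, and each height met in the sketch of component $1$ is at most the
corresponding height in component $2$. Corresponding principal terms are
$k$-parallel.

Conditions (a), (c) and (d) of Definition~\ref{def:interp} follow from
Lemma~\ref{lem:names}; for (d), recall that $n_0,n_1,n_2>k$. For (b), we show
that any $d$-parallel triple maps assignments of names to names. If its cores are
a variable or $0$, they evaluate to a name. If they are sums or products, they
define the same function on $Q$. Since the three components of an assignment of
names have the same image under $\tau$, Lemma~\ref{lem:names}(3) applies. In
either case, the three heights satisfy the hypothesis of
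Lemma~\ref{lem:names}(2).

It remains to show that zero is respected. Let $e$ be a name with $r(e)=0$, and
put $\alpha'=\alpha[x\mapsto e]$ and $\alpha''=\alpha[x\mapsto0]$. We prove the
following claim by induction on $d$.
\begin{quote}
Let $s$ be $d$-parallel. Suppose that every occurrence of $x$ below more than $d$
binary symbols, in any component, has at most $k$ consecutive successors
immediately above it. Then $r(s(\alpha'))=r(s(\alpha''))$.
\end{quote}
By Lemma~\ref{lem:names}(2), the heights of $s$ contribute the same amount to
both sides. We may therefore consider just the cores. If they are a variable or
$0$, the claim is immediate. If they are sums or products and $d>0$, apply the
induction hypothesis to their arguments and use Lemma~\ref{lem:names}(3).

Finally, suppose that they are sums or products and $d=0$. Every occurrence of
$x$ then belongs to a subterm $S^jx$, with $j\le k$, that is an argument of a
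binary symbol. In each component, this argument has $\tau=j$ under both
assignments. By \eqref{eq:forget}, the binary operation depends only on this
value of $\tau$. The cores therefore evaluate to the same expressions under
$\alpha'$ and $\alpha''$. This proves the claim.

For $d=k$, the hypothesis of the claim is exactly $k$-tameness. We conclude by
Lemma~\ref{lem:sound}.
\end{proof}

\section{Applications to Kreisel's conjecture}\label{sec:app}

\subsection{Failure with subtraction}

We pass from the multiplication table to a counterexample as Hrube\v s does
\cite{H07}. We use the effective form of Matiyasevich's theorem
\cite{Matiyasevich}: from an index of a recursively enumerable set, one can
compute terms $q,q'$ over $0,S,+,\times$ such that the set is defined in
$\mathbb N$ by
\begin{equation}\label{eq:dioph}
A(x)\ :=\ \exists\vec y.\ q(x,\vec y)=q'(x,\vec y).
\end{equation}

\begin{theorem}\label{th:false}
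Kreisel's conjecture is false for $\PAm$. More precisely, there are a formula
$A(x)$ of the form \eqref{eq:dioph} and a number $k$ such that every $A(\num n)$
has a $k$-tame proof of length at most $k$, while $\forall x.\,A(x)$ is
unprovable.
\end{theorem}
\begin{proof}
The indices of the set $\mathbb N$ do not form a recursively enumerable set.
Hence the true sentences $\forall x.\,A(x)$, with $A$ of the form
\eqref{eq:dioph}, are not recursively enumerable. Since $\PAm$ is sound and its
theorems are recursively enumerable, one of these true sentences is unprovable.
Fix its formula $A$.

Given $n$, choose witnesses $\vec b$ for $A(\num n)$. Evaluate
$q(\num n,\vec{\num b})$ and $q'(\num n,\vec{\num b})$ from the inside out. Each
symbol of $q$ or $q'$ requires at most one use of Proposition~\ref{prop:tables}
and a bounded number of identity axioms. The resulting numerals are the same.
Introducing the existential quantifiers proves $A(\num n)$, with a bound on
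length and tameness that depends only on $A$.
\end{proof}

The same proof applies to every sound, recursively axiomatized extension of
$\PAm$. An example is the presentation of arithmetic with a symbol and an
identity axiom for each primitive recursive function.

\subsection{Positive results}

\begin{theorem}\label{th:eq}
Kreisel's conjecture is true for $T^=(\Gamma)$, for every finite language and
every finite $\Gamma$ containing Robinson's axioms and the identity axioms.
\end{theorem}
\begin{proof}
Suppose that the instances $A(\num n)$ have proofs of bounded length. In any model
of the system, $A$ holds of the standard elements because these instances are
provable. It holds of the nonstandard elements by Proposition~\ref{prop:eq}. By
completeness, $\forall x.\,A(x)$ is provable.
\end{proof}

\begin{theorem}\label{th:tame}
If there is a $k$ such that every $A(\num n)$ has a $k$-tame proof of length at
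most $k$ in $\PA$, then $\PA$ proves $\forall x.\,A(x)$.
\end{theorem}
\begin{proof}
Argue as in the preceding proof, using Proposition~\ref{prop:tame}.
\end{proof}

By Theorem~\ref{th:false}, the restriction on the language in
Theorem~\ref{th:tame} cannot be dropped.

\subsection{Consequences for proof lengths}

\begin{corollary}\label{cor:speed}
There is an infinite family $\mathcal F$ of sentences such that
\begin{enumerate}[(1)]
\item every member of $\mathcal F$ is provable in $\PAm^=$;
\item the members of $\mathcal F$ have proofs of bounded length in $\PAm$;
\item the members of $\mathcal F$ do not have proofs of bounded length in
$\PAm^=$.
\end{enumerate}
\end{corollary}
\begin{proof}
Take the instances $A(\num n)$ from Theorem~\ref{th:false}. The two systems have
the same theorems, which gives (1). Item (3) follows from Theorem~\ref{th:eq}.
\end{proof}

\begin{corollary}
There is no $k$ such that all equations $\num m\times\num n=\num{mn}$ have
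$k$-tame proofs of length at most $k$ in $\PA$.
\end{corollary}
\begin{proof}
Yukami's proofs of the addition table are tame and do not use subtraction. If
such a $k$ existed, the proof of Theorem~\ref{th:false} would therefore apply to
$\PA$, contradicting Theorem~\ref{th:tame}.
\end{proof}

The status of the conjecture for presentations with finitely many identity axioms
is summarized in Figure~\ref{fig:sum}.

\begin{figure}[ht]
\centering
\begin{tabular}{l|l|l}
Induction principle & $0,S,+,\times$ & $0,S,+,\times,\monus$\\\hline
least number principle & true \cite{H09} & true \cite{H09}\\
(Ind$^=$) & true (Theorem~\ref{th:eq}) & true (Theorem~\ref{th:eq})\\
(Ind), tame proofs & true (Theorem~\ref{th:tame}) & false (Theorem~\ref{th:false})\\
(Ind) & open & false (Theorem~\ref{th:false})
\end{tabular}
\caption{Kreisel's conjecture without the Leibniz schema}\label{fig:sum}
\end{figure}

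\section{Conclusion and discussion}

We have settled Kreisel's conjecture for successor induction with finitely many
identity axioms in two cases. It fails in the presence of subtraction, and it
holds in every finite language when the base case is written with an equality. We
have also proved it for tame proofs in the language of Peano arithmetic.

The first two results isolate a small source of proof-length speed-up. The
ordinary base case allows a term that is equal to zero to be replaced by $0$
inside an arbitrarily large context, at bounded cost. This is the only
replacement below $F$ in Lemma~\ref{lem:descent}. Together with subtraction, it
makes the evaluation of arithmetic on numerals as cheap as it would be in
deduction modulo.

The remaining case resists both of our arguments. The descent of
Section~\ref{sec:sub} needs a term that vanishes at some positive arguments and
not at others. No term over $0,S,+,\times$ has this property. In the other
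direction, the interpretation of Section~\ref{sec:model} forgets the structure of
values up to a threshold. This threshold must cover the towers of successors
above the deep occurrences of an induction variable, and it must stay below the
numerals of the three proofs. We do not know how to meet both requirements when
those towers grow with $n$. By Theorem~\ref{th:tame}, any counterexample to the
conjecture for $\PA$ must use induction on variables that occur, at the same
place, under unboundedly many successors and unboundedly many binary operations.

\begin{thebibliography}{99}

\bibitem{BP} M.~Baaz and P.~Pudl\'ak. Kreisel's conjecture for $L\exists_1$. In
P.~Clote and J.~Kraj\'\i\v cek, editors, \emph{Arithmetic, Proof Theory, and
Computational Complexity}. Oxford University Press, 1993.

\bibitem{Burel} G.~Burel. Efficiently simulating higher-order arithmetic by a
first-order theory modulo. \emph{Logical Methods in Computer Science}, 7(1:3),
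2011.

\bibitem{DHK} G.~Dowek, T.~Hardin and C.~Kirchner. Theorem proving modulo.
\emph{Journal of Automated Reasoning}, 31:33--72, 2003.

\bibitem{Friedman} H.~Friedman. One hundred and two problems in mathematical
logic. \emph{Journal of Symbolic Logic}, 40:113--129, 1975.

\bibitem{Goldfarb} W.~D. Goldfarb. The undecidability of the second-order
unification problem. \emph{Theoretical Computer Science}, 13:225--230, 1981.

\bibitem{H07} P.~Hrube\v s. Theories very close to PA where Kreisel's Conjecture
is false. \emph{Journal of Symbolic Logic}, 72(1):123--137, 2007.

\bibitem{H09} P.~Hrube\v s. Kreisel's Conjecture with minimality principle.
\emph{Journal of Symbolic Logic}, 74(3):976--988, 2009.

\bibitem{Kleene} S.~C. Kleene. \emph{Introduction to Metamathematics}.
North-Holland, 1952.

\bibitem{KP} J.~Kraj\'\i\v cek and P.~Pudl\'ak. The number of proof lines and the
size of proofs in first order logic. \emph{Archive for Mathematical Logic},
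27:69--84, 1988.

\bibitem{Matiyasevich} Yu.~V. Matiyasevich. \emph{Hilbert's Tenth Problem}. MIT
Press, 1993.

\bibitem{Miyatake} T.~Miyatake. On the length of proofs in formal systems.
\emph{Tsukuba Journal of Mathematics}, 4:115--125, 1980.

\bibitem{Parikh} R.~J. Parikh. Some results on the length of proofs.
\emph{Transactions of the American Mathematical Society}, 177:29--36, 1973.

\bibitem{Yukami} T.~Yukami. Some results on speed-up. \emph{Annals of the Japan
Association for Philosophy of Science}, 6:195--205, 1984.

\end{thebibliography}

\end{document}
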